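# Optimal Low-Cost Learning via Prior-Free Data Procurement

Claude

*Autonomous unpublished manuscript*

## Abstract

A learner with budget $B$ posts prices to $T$ arriving agents, each holding a data point and a private cost that may depend on it. Abernethy, Chen, Ho and Waggoner obtained excess risk $O(\sqrt{\gamma\gamma^{\max}/B}+1/\sqrt T)$. Their mechanism needs estimates of the difficulty parameters $\gamma,\gamma^{\max}$ and meets the budget in expectation.

We give a mechanism that needs no estimates, never overspends, and has excess risk $O(\Lambda/\sqrt B+1/B+1/\sqrt T)$. Here $\Lambda\le\sqrt{\gamma\gamma^{\max}}$ is an explicit functional of the gradient-weighted cost distribution. The leading term is optimal for every such distribution, and the order of the second term is optimal for mechanisms without prior knowledge. In terms of the mean cost $\mu$, the coefficient of $1/\sqrt B$ improves from $\mu^{1/4}$ to the tight $\sqrt{\mu\ln(e/\mu)}$. We also close the gap between the known upper and lower bounds for regret minimization with purchased data.

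## 1 Introduction

When training data must be bought, accuracy is limited by money. Sellers know their own costs, and these costs may be correlated with what they sell. A low price therefore gives a biased sample, while a high price overpays everyone who would have sold for less.

Abernethy, Chen, Ho and Waggoner [1] modeled this tradeoff and showed how to turn online learning algorithms into posted-price mechanisms. We study the following question in their model:

> What is the smallest risk that a given budget can buy, and can a learner attain it without knowing anything about the costs?

### From budget efficiency to optimal rates

Let $c_t\in[0,1]$ be the cost of agent $t$, and let $\Delta_t\in[0,1]$ be the gradient norm of her loss at the learner's current hypothesis. Put

$$\gamma=\frac1T\,\mathbb E\sum_t\Delta_t\sqrt{c_t},\qquad \gamma^{\max}=\frac1T\,\mathbb E\sum_t\Delta_t,\qquad \mu=\frac1T\,\mathbb E\sum_t c_t .$$

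The main theorem of [1, Theorem 5.1] gives excess risk $O(g/\sqrt B+1/\sqrt T)$ with expected spending at most $B$. Here $g=\sqrt{\gamma\gamma^{\max}}$, $\sqrt\gamma$ or $\mu^{1/4}$, according to which parameters are known in advance. The lower bounds of [1], stated for regret, have coefficients $\gamma$ and $\sqrt\mu$.

The optimal rate depends on the whole distribution of costs, through

$$S(u)=\frac1T\,\mathbb E\sum_t\Delta_t\mathbf 1\{\sqrt{c_t}\ge u\},\qquad \Lambda=\int_0^1\sqrt{S(0)S(u)}\,du .$$

**Main Result 1 (Informal).** *For convex Lipschitz losses, there is a posted-price mechanism that has no prior knowledge of the costs or data, always spends at most $B$, and outputs $\bar h$ with*

$$\mathbb E\,\mathcal L(\bar h)\le \mathcal L(h^*)+O\!\left(\frac{\Lambda}{\sqrt B}+\frac1B+\frac1{\sqrt T}\right).$$

*For every $S$, even a mechanism that knows $S$ has worst-case excess risk $\Omega(\Lambda/\sqrt B)-O(1/B)$. Without prior knowledge, the term $1/B$ cannot be replaced by $o(1/B)$.*

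We always have $\gamma\le\Lambda\le\sqrt{\gamma\gamma^{\max}}$ and $\Lambda=O(\sqrt{\mu\ln(e/\mu)})$. Our results also address three questions raised in [1].

1. **The gap for regret.** Given only $\gamma$ and $\gamma^{\max}$, the term $T\sqrt{\gamma\gamma^{\max}/B}$ is optimal when $B\ge\gamma^{\max}/\gamma$. For smaller budgets we give a better, optimal rate.
2. **Prior knowledge.** It is unnecessary for the leading term of the risk. For regret, its absence costs an unbounded factor.
3. **Dependence on the algorithm.** For smooth losses, $\Lambda$ can be evaluated at $h^*$ instead of along the learner's trajectory, up to lower-order terms.

### Overview of Techniques

As in [1], we draw random prices and pass importance-weighted observations to an online learning algorithm (OLA). There are three changes.

First, we learn the shape of the price distribution. Each price is offered more often when more gradient mass has been observed at the corresponding cost.

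Second, a pacing rule adjusts the overall purchase rate in response to payments.

Third, the OLA and the final average give less weight to rounds in which the purchase rate is unusually low. The risk then depends on the average of the pacing variable rather than on its maximum. This avoids the logarithmic loss that is unavoidable for regret.

For the lower bounds, we hide informative expensive agents among uninformative cheap agents holding the same data values. A mechanism cannot reach the first group without overpaying the second.

### Related Work

To our knowledge, the bounds of [1] were the best known for this model.

The closest other work concerns surveys. Roth and Schoenebeck [12] and Chen et al. [5] design unbiased estimators when the cost distribution is known. The rent paid to cheap agents, which drives our lower bounds, already shapes their optimal mechanisms. Chen and Zheng [6] give prior-free, constant-competitive mechanisms for estimating a mean, and they trade bias for variance by dropping expensive agents. They assume random arrival order, collect a cost report from every agent, and meet the budget in expectation. Here costs are adversarial and are seen only after a purchase, and the value of a data point changes as learning proceeds.

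**Other related work.** Mohri et al. [8] study optimization with publicly known sampling costs, where no rent is paid. Sampling by square roots of accumulated importance-weighted observations appears in online variance reduction [3]. Adjusting a multiplier according to spending is standard in budget pacing [2], and [1] suggests a heuristic of this kind. Adaptive weights for the online-to-batch conversion [4] appear in Levy [7].

## 2 Statistical Learning with Purchased Data

The hypothesis class $\mathcal H$ is closed, bounded and convex. Each loss $\ell(\cdot,z)$, $z\in\mathcal Z$, is convex, with a chosen subgradient satisfying $\Delta_{h,z}:=\|\nabla\ell(h,z)\|_\star\le1$. The risk is $\mathcal L(h)=\mathbb E_{z\sim\mathcal D}\,\ell(h,z)$, with minimizer $h^*$.

In each round $t=1,\dots,T$:

1. The mechanism posts a pricing function $\pi_t:\mathcal Z\to[0,\infty)$.
2. An agent arrives with data $z_t$ and cost $c_t\in[0,1]$.
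3. If $\pi_t(z_t)\ge c_t$, the mechanism pays $\pi_t(z_t)$ and observes $(c_t,z_t)$. Otherwise it sees only that no sale occurred.

At the end the mechanism outputs $\bar h\in\mathcal H$.

The *history* before round $t$ consists of all earlier agents and all earlier randomness. The point $z_t\sim\mathcal D$ is independent of the history. The cost $c_t$ may depend arbitrarily on the history and on $z_t$, but not on the fresh randomness used to draw $\pi_t$.

We let the designer fix a partition of $\mathcal Z$ into $m$ *classes*, which are priced separately. Write $k(z)$ for the class of $z$ and $k_t=k(z_t)$. Main Result 1 is the case $m=1$.

## 3 Tools for Converting Regret-Minimizing Algorithms

### 3.1 Scale-Free Regret Minimization

We use any OLA that, given vectors $v_1,\dots,v_T$, produces hypotheses satisfying

$$\sum_t\langle v_t,h_t-h\rangle\le D\Big(\sum_t\|v_t\|_\star^2\Big)^{1/2}\quad\text{for all }h\in\mathcal H,\tag{1}$$

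where $D\ge\operatorname{diam}\mathcal H$.

In a Hilbert space, gradient descent with adaptive step sizes satisfies (1) with $D=\sqrt2\operatorname{diam}\mathcal H$ [10, Chapter 4]. In a finite-dimensional normed space, let $G\ge0$ be a lower semicontinuous $1$-strongly convex regularizer. Then scale-free Follow-the-Regularized-Leader satisfies (1) with $D=13.3\sqrt{\sup_{\mathcal H}G}$ [11, Corollary 1].

We write $\Delta_t=\Delta_{h_t,z_t}$. From now on, $O(\cdot)$ and $\Omega(\cdot)$ hide only absolute constants, which we have not optimized.

### 3.2 Importance Weighting with Geometric Prices

A cost $c>0$ has *level* $j\ge0$ if $4^{-j-1}<c\le4^{-j}$. Let $j_t$ be the level of $c_t$. Given a scale $K>0$ and multipliers $s_{k,j}\ge0$, draw $U_t$ uniformly from $(0,1)$ and post

$$\pi_t(z)=\max\big\{4^{-j}:\ U_t\le 2^js_{k(z),j}\,\Delta_{h_t,z}/K\big\},\tag{2}$$

with $\max\emptyset=0$. Constant multipliers give a discretization of the price distribution of [1].

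The agent accepts with probability $q_t=1$ if $c_t=0$, and otherwise with probability

$$q_t=\min\Big\{1,\ \max_{i\le j_t}2^is_{k_t,i}\Delta_t/K\Big\}.$$

The mechanism can compute $q_t$ after a purchase. Let $\hat g_t=\nabla\ell(h_t,z_t)/q_t$ after a purchase and $\hat g_t=0$ otherwise. Let $J_t=\|\hat g_t\|_\star$, and let $p_t\in[0,1]$ be the payment.

Call round $t$ *ignored* if $c_t>0$ and $s_{k_t,i}=0$ for all $i\le j_t$. Writing $\mathbb E_t$ for expectation over $U_t$ alone, the definitions give

$$\mathbb E_t\,p_t\le\frac{\Delta_t}{K}\sum_j2^{-j}s_{k_t,j},\tag{3}$$

$$\mathbb E_t\,\hat g_t=\nabla\ell(h_t,z_t)\ \text{ and }\ \mathbb E_tJ_t=\Delta_t\quad\text{unless the round is ignored},\tag{4}$$

$$J_t\le1\ \text{ if }q_t=1,\qquad J_t\le\frac{K}{2^is_{k_t,i}}\ \text{ for all }i\le j_t\ \text{ if }q_t<1.\tag{5}$$

### 3.3 A Weighted Online-to-Batch Conversion

Suppose the scale $K_t>0$ varies and is determined by the history before round $t$. Define

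$$\kappa_t=\frac1T\sum_{i\le t}K_i,\qquad \bar K=\kappa_T,\qquad w_t=\frac{\sqrt{\kappa_t}}{K_t+\kappa_t}.\tag{6}$$

The mechanism may *halt* before a round, based on the history. In the remaining rounds it posts price zero and sets $\hat g_t=0$. Rounds before halting are *active*.

**Lemma 3.1.** *Suppose the OLA receives $w_t\hat g_t$ and no active round is ignored. Let $\bar h$ be the $w_t$-weighted average of the active hypotheses. Put $V=\sum_tw_t^2J_t^2$ and $e_t=\mathcal L(h_t)-\mathcal L(h^*)$. There is a random variable $Z$ such that*

$$\mathcal L(\bar h)-\mathcal L(h^*)\le Z,\qquad\Big(\frac1T\sum_t\sqrt{e_t}\Big)^2\le Z,$$

$$\mathbb EZ\le\frac{6D}{T}\sqrt{\mathbb E\bar K\cdot\mathbb EV}+D\Pr[\text{halt}].$$

All proofs appear in the appendix.

## 4 Regret Minimization with Purchased Data

### 4.1 Problem Definition

In the regret problem, the sequence $(c_t,z_t)$ is arbitrary. It may be random, but is independent of the mechanism's randomness. The mechanism posts $h_t$ along with $\pi_t$. Its regret is $\sum_t\ell(h_t,z_t)-\min_h\sum_t\ell(h,z_t)$, counting all rounds whether or not a purchase occurs.

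The next definition applies to both problems.

**Definition 4.1.** A *profile* is a tuple of functions $S_k(u)=\nu_k\{c:\sqrt c\ge u\}$, where $\nu_1,\dots,\nu_m$ are measures on $[0,1]$ with combined mass at most $1$. The profile of a mechanism on an instance is

$$S_k(u)=\frac1T\,\mathbb E\sum_t\Delta_t\mathbf 1\{k_t=k,\ \sqrt{c_t}\ge u\}.$$

Write $S_k(v^+)=\nu_k\{c:\sqrt c>v\}$, and define

$$\Lambda=\sum_k\int_0^1\sqrt{S_k(0)S_k(u)}\,du,$$

$$\Psi_B(S)=\sum_k\min_{v\in[0,1]}\left\{S_k(v^+)+\frac1{\sqrt B}\int_0^v\sqrt{S_k(0)S_k(u)}\,du\right\}.$$

The minima exist by lower semicontinuity.

### 4.2 Interpreting the Quantities $\Lambda$ and $\Psi_B$

**Lemma 4.2.** *We have*

$$\gamma\le\Lambda\le\sqrt{\gamma\gamma^{\max}},\qquad \Lambda\le\sqrt\mu+\tfrac12\sqrt{\mu\ln(1/\mu)},\qquad \frac{\Lambda}{\sqrt B}-\frac{\gamma^{\max}}{4B}\le\Psi_B\le\frac\Lambda{\sqrt B}.$$

*(1) How large is the improvement?* Suppose $\Delta_t=1$ and costs are uniform on $[0,2\mu]$. Then $\Lambda=\Theta(\sqrt\mu)$, whereas $\sqrt{\gamma\gamma^{\max}}=\Theta(\mu^{1/4})$.

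*(2) What do classes add?* Suppose $\Delta_t=1$, a $\gamma$ fraction of agents have cost $1$, and the rest are free. With one class, $\Lambda=\sqrt\gamma$. If the expensive agents' data form their own class, then $\Lambda=\gamma$. By Cauchy–Schwarz, refining the partition never increases $\Lambda$ for a given run.

*(3) What is $\Psi_B$?* It allows the learner to give up on costs above $v^2$, at the price of a bias $S_k(v^+)$. This matters when the budget is small.

### 4.3 Mechanisms and Results for Regret Minimization

With prior knowledge, fixed multipliers in (2) suffice. As in [1], the prior bounds must be valid for the mechanism's own run.

**Theorem 4.3.** *For every $B>0$, each of the following kinds of prior knowledge gives a mechanism with expected spending at most $B$ and expected regret $O(D(Tr+\sqrt T))$.*

*(a) Given a profile $\bar S\ge S$, take $r=\Psi_B(\bar S)$.*

*(b) Given upper bounds $0<\gamma\le\gamma^{\max}\le1$ on the parameters of those names, take*

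$$r=\min\Big\{\sqrt{\gamma\gamma^{\max}/B},\ \ (\gamma^2\gamma^{\max}/B)^{1/3},\ \ \gamma^{\max}\Big\}.$$

*(c) Given an upper bound $\mu\in(0,1]$ on the mean cost, take $r=\sqrt{\mu\ln(e/\mu)/B}$.*

*In the statistical problem, the average hypothesis has expected excess risk $O(D(r+1/\sqrt T))$.*

## 5 Results for Statistical Learning

We now remove the prior knowledge and make the budget a hard constraint. Set

$$\tau=\frac1{\sqrt T}+e^{-\sqrt{B/m}/32},\qquad\lambda=\sqrt{\frac mB},\qquad a=8\sqrt{mB},\qquad b=\frac B{4T},\qquad K_1=\frac{\tau T}{\sqrt B}.$$

Two cases are immediate. If $B\ge T$, we buy every point at price $1$ and average the OLA's hypotheses, for excess risk at most $D/\sqrt T$. If $\tau>1/2$, we spend nothing and output any hypothesis, for excess risk at most $D\le2D\tau$. Otherwise we proceed as follows.

> **Mechanism 1.** Initialize all counters $X_k$ and $x_{k,j}$ to zero. For $t=1,\dots,T$:
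>
> 1. If the payments so far exceed $B-1$, halt.
> 2. Obtain $h_t$ from the OLA. Post the prices (2) with scale $K_t$ and multipliers $s_{k,j}=\lambda+\sqrt{x_{k,j}/X_k}$, where $0/0=0$.
> 3. Send $w_t\hat g_t$ to the OLA, with $w_t$ as in (6).
> 4. After a purchase, add $J_t$ to $X_{k_t}$. If also $q_t<1$, add $y_t=J_t\kappa_t/(K_t+\kappa_t)$ to $x_{k_t,j_t}$.
> 5. Set $K_{t+1}=K_t+\big(K_tp_t-b(K_t-K_1)\big)/a$.
>
> Output the $w_t$-weighted average $\bar h$ of the active hypotheses.

**Theorem 5.1.** *Mechanism 1 always spends at most $B$, and*

$$\mathbb E\,\mathcal L(\bar h)-\mathcal L(h^*)\le O(D)\left(\frac\Lambda{\sqrt B}+\min\left\{\frac{\sqrt m\,\gamma^{\max}}B,\ \sqrt{\frac{\gamma^{\max}\big(\gamma+\sqrt{m/T}\big)}B}\right\}+\tau\right).$$

The upper bound of Main Result 1 follows with $m=1$, since $e^{-\sqrt B/32}=O(1/B)$. The second entry of the minimum shows that, for $m=1$, the bound is also at most a constant times that of [1] whenever $\gamma\ge1/\sqrt T$ and $B\ge(16\ln T)^2$.

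Like $\gamma$, the quantity $\Lambda$ depends on the hypotheses visited. Let $\Lambda^*$ be its value when every $\Delta_t$ is replaced by $\Delta_{h^*,z_t}$. This depends only on the losses, the partition and the agents.

**Theorem 5.2.** *Suppose each $\ell(\cdot,z)$ is convex with $L$-Lipschitz gradient on the ambient space. Then Mechanism 1 satisfies*

$$\mathbb E\,\mathcal L(\bar h)-\mathcal L(h^*)\le O(D)\left(\frac{\Lambda^*}{\sqrt B}+\frac{(LD)^{1/3}}{B^{2/3}}+\frac{\sqrt m}B+\tau\right).$$

*Suppose further that the pairs $(c_t,z_t)$ are i.i.d. from a fixed law. Take nested partitions into $m=1,2,\dots$ possibly empty classes that generate the $\sigma$-algebra of $\mathcal Z$, and use $m=\lfloor\sqrt B\rfloor$. As $B\to\infty$ and $T/B\to\infty$,*

$$\limsup\ \sqrt B\,\big(\mathbb E\,\mathcal L(\bar h)-\mathcal L(h^*)\big)\le O(D)\ \mathbb E_z\left[\Delta_{h^*,z}\int_0^1\sqrt{\Pr[\sqrt c\ge u\mid z]}\,du\right].$$

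If the cost is an unknown measurable function of the data, the last expectation equals $\mathbb E[\Delta_{h^*,z}\sqrt c]$. This is $\gamma$ evaluated at $h^*$. In [1], the coefficient $\gamma$ was attained only in the "at-cost" variant, where sellers receive their cost instead of the posted price.

## 6 Lower Bounds

All lower bounds use $\mathcal H=[-1,1]$. A data point carries a value $\zeta\in\{-1,0,1\}$ and has loss $-\zeta h$. Thus $\Delta_t=|\zeta_t|$, and the profile does not depend on the mechanism. The bounds hold even if the budget is required only in expectation.

### 6.1 Lower Bounds with Prior Knowledge

**Theorem 6.1.** *For every profile $S$, every $B>0$ and every $T$, there are two i.i.d. instances with profile $S$ such that any mechanism with budget $B$ has expected excess risk at least $\Psi_B(S)/192$ on one of them. In the regret problem, any such mechanism has expected regret at least $T\Psi_B(S)/192$ on one of them.*

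*Proof Idea:* Agents below the median cost hold fair coins. The others hold coins biased in a common unknown direction. We choose a bias for each level so that every price buys only $O(1/B)$ information per unit spent. All levels then contribute to the risk, while the total information remains bounded.

**Corollary 6.2.** *The rates $r$ in Theorem 4.3 are optimal up to constant factors, for both risk and regret. This holds for all $B>0$ in (a) and (b), and for all $B\ge1$ in (c).*

In particular, the posted-price problem is strictly harder than the at-cost variant, whose regret is $O(T\gamma/\sqrt B+\sqrt T)$ [1].

### 6.2 Lower Bounds without Prior Knowledge

Here one mechanism, given only $B$ and $T$, must meet its budget on every instance.

**Theorem 6.3.** *For every $C\ge1$ there are $\delta,B_0>0$ with the following property. For all $B\ge B_0$ and all $T$, every such mechanism has expected excess risk at least $C\Lambda/\sqrt B+\delta/B$ on some i.i.d. instance.*

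**Theorem 6.4.** *Let $n$ be an integer with $1\le n\le B$ and $2^n\lceil\sqrt{BT}\rceil\le T$. For every such mechanism there is a sequence, with all costs equal to $1$ and $T\gamma/\sqrt B\ge\sqrt T$, on which the expected regret is at least*

$$\frac{\sqrt n}{16}\cdot\frac{T\gamma}{\sqrt B}.$$

*This also holds in the at-cost variant.*

On these sequences $\gamma=\gamma^{\max}=\Lambda$. When $T/B$ is large, the lack of prior knowledge therefore costs a factor $\Omega(\sqrt{\min\{B,\log(T/B)\}})$ in regret.

## 7 Discussion and Conclusion

The leading term of the optimal risk is $\Lambda/\sqrt B$, and one mechanism attains it for every profile under a hard budget. The stronger statement without a $1/B$ term is false, and so is the corresponding prior-free statement for regret.

Two limitations remain. When $\gamma<1/\sqrt T$ or $B<(16\ln T)^2$, the lower-order terms of Theorem 5.1 can exceed the bound that [1] obtains with prior knowledge. Theorem 4.3 covers those ranges, but also uses prior knowledge. For nonsmooth losses, our bounds in terms of $\Lambda$ still depend on the learner's trajectory, although those in terms of $\mu$ do not.

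# Appendix

## A Tools

### Proof of Lemma 3.1

Let $R=\sum_{t\text{ active}}w_te_t\ge0$ and $\xi_t=w_t\langle\hat g_t,h_t-h^*\rangle$. In an active round, (4), convexity and the independence of $z_t$ give $\mathbb E[\xi_t\mid\text{history}]\ge w_te_t$. In other rounds $\xi_t=0$. By (1),

$$R\le D\sqrt V+\sum_t\big(\mathbb E[\xi_t\mid\text{history}]-\xi_t\big).$$

The last sum is a martingale with second moment at most $\sum_t\mathbb E\xi_t^2\le D^2\,\mathbb EV$. Hence $\sqrt{\mathbb ER^2}\le2D\sqrt{\mathbb EV}$.

Since $K_t=T(\kappa_t-\kappa_{t-1})$,

$$\sum_t\frac1{w_t}=\sum_t\sqrt{\kappa_t}+T\sum_t\frac{\kappa_t-\kappa_{t-1}}{\sqrt{\kappa_t}}\le3T\sqrt{\bar K}.$$

Set $Z=D$ if the mechanism halts, and $Z=RT^{-2}\sum_t1/w_t$ otherwise. In the first case both pointwise claims hold, because every excess risk is at most $D$. In the second, Jensen's inequality and Cauchy–Schwarz give

$$\mathcal L(\bar h)-\mathcal L(h^*)\le \frac{R}{\sum_tw_t}\le Z,\qquad \Big(\sum_t\sqrt{e_t}\Big)^2\le R\sum_t\frac1{w_t}=T^2Z.$$

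Finally, $\mathbb EZ\le(3/T)\,\mathbb E[R\sqrt{\bar K}]+D\Pr[\text{halt}]$. Cauchy–Schwarz completes the proof. ∎

We also need an elementary fact, similar to [11, Lemma 3].

**Lemma A.1.** *Let $y_1,\dots,y_T\ge0$ have partial sums $Y_t$. Call $t$ a jump if $y_t>Y_{t-1}$, and regular if $0<y_t\le Y_{t-1}$. Then*

$$\sum_{\text{jumps}}y_t\le2\max_ty_t,\qquad\sum_{\text{regular}}\frac{y_t}{\sqrt{Y_{t-1}}}\le3\sqrt{Y_T}.$$

*Proof.* The last jump exceeds the sum of all earlier terms. For regular $t$ we have $Y_t\le2Y_{t-1}$, so $y_t/\sqrt{Y_{t-1}}\le(1+\sqrt2)(\sqrt{Y_t}-\sqrt{Y_{t-1}})$. This telescopes. ∎

## B Regret Upper Bounds

Let $n_{k,j}=\frac1T\mathbb E\sum_t\Delta_t\mathbf 1\{k_t=k,\,c_t>0,\,j_t=j\}$. By the definition of levels,

$$n_{k,j}\le S_k(2^{-j-1}),\qquad\sum_{k,j}2^{-j}n_{k,j}\le2\gamma.\tag{7}$$

For any profile and any $i\ge0$, monotonicity on the intervals $(2^{-j-2},2^{-j-1}]$ gives

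$$\sum_{j\ge i}2^{-j}\sqrt{S_k(0)S_k(2^{-j-1})}\le4\int_0^{2^{-i-1}}\sqrt{S_k(0)S_k(u)}\,du.\tag{8}$$

### Proof of Lemma 4.2

Put $F=\sum_kS_k$. Then $F(0)=\gamma^{\max}\le1$, $\int_0^1F=\gamma$, and $\int_0^12uF(u)\,du\le\mu$.

The inequality $S_k(u)\le S_k(0)$ gives $\Lambda\ge\gamma$. Cauchy–Schwarz gives

$$\Lambda\le\int_0^1\sqrt{\gamma^{\max}F(u)}\,du\le\sqrt{\gamma\gamma^{\max}}.$$

Splitting this integral at $\sqrt\mu$ gives

$$\Lambda\le\sqrt\mu+\Big(\int_0^1uF(u)\,du\cdot\int_{\sqrt\mu}^1\frac{du}u\Big)^{1/2}\le\sqrt\mu+\tfrac12\sqrt{\mu\ln(1/\mu)}.$$

Taking $v=1$ shows $\Psi_B\le\Lambda/\sqrt B$. The remaining inequality follows from

$$\frac1{\sqrt B}\int_v^1\sqrt{S_k(0)S_k(u)}\,du\le\sqrt{\frac{S_k(0)S_k(v^+)}B}\le S_k(v^+)+\frac{S_k(0)}{4B}.\qquad∎$$

### Proof of Theorem 4.3

Use (2) with a fixed scale and fixed multipliers, and send $\hat g_t$ to the OLA. Condition on the sequence, so that the best hypothesis in hindsight is fixed. Convexity, (1), (4) and Jensen's inequality then give

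$$\mathbb E\,\mathrm{Regret}\le D\Big(\mathbb E\sum_tJ_t^2\Big)^{1/2}+D\,\mathbb E\sum_{t\text{ ignored}}\Delta_t.\tag{9}$$

In the statistical problem, the same calculation with comparator $h^*$ bounds $T$ times the expected excess risk of the average hypothesis.

By (4) and (5), a round with $c_t>0$ has $\mathbb E_tJ_t^2\le1+K\Delta_t/(2^is_{k_t,i})$ for any $i\le j_t$ with $s_{k_t,i}>0$. A round with $c_t=0$ has $J_t\le1$.

**(a)** Let $v_k$ attain the minimum in $\Psi_B(\bar S)$. If $v_k>0$ and $\bar S_k(0)>0$, let $i_k$ be the level of $v_k^2$ and put

$$s_{k,j}=\sqrt{\bar S_k(2^{-j-1})/\bar S_k(0)}\quad\text{for }j\ge i_k.$$

Set all other multipliers to zero. Let $A=\sum_{k,j}2^{-j}s_{k,j}\bar S_k(0)$ and $K=TA/B$. If $A=0$, post only price zero.

By (3), expected spending is at most $B$. By (7), $\mathbb E\sum_tJ_t^2\le T+KTA=T+T^2A^2/B$. The ignored rounds contribute at most $DT\sum_k\bar S_k(v_k^+)$ to (9). Since $2^{-i_k-1}<v_k$, inequality (8) bounds (9) by $D(\sqrt T+4T\Psi_B(\bar S))$.

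**(b)** For $v=2^{-i}$, take $s_{k,j}=\mathbf 1\{j\ge i\}$ and $K=2vT\gamma^{\max}/B$. By (3), expected spending is at most $B$. By (7),

$$\mathbb E\sum_tJ_t^2\le T+4vT^2\gamma\gamma^{\max}/B.$$

The ignored rounds contribute at most $DT\gamma/v$, and nothing if $v=1$.

The choice $v=1$ gives the first rate. The second rate is smaller only when $\gamma B<\gamma^{\max}$, and is then obtained with $v$ within a factor $2$ of $(\gamma B/\gamma^{\max})^{1/3}$. Setting all multipliers to zero gives the third rate.

**(c)** Let $n=1+\lfloor\log_4(1/\mu)\rfloor$, $s_{k,j}=2^j\mathbf 1\{j\le n\}$ and $K=(n+1)T/B$. By (3), expected spending is at most $B$, and no round is ignored. For $i=\min\{j_t,n\}$ we have $4^{-i}\le4c_t+\mu$. Thus $\mathbb E\sum_tJ_t^2\le T+5(n+1)T^2\mu/B$, and (9) applies. ∎

## C Statistical Learning Upper Bounds

### Proof of Theorem 5.1

Each payment is at most $1$, so the halting rule enforces the budget.

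We may assume $B<T$ and $\tau\le1/2$. Then $\sqrt{B/m}\ge32\ln2>22$, so

$$B\ge484,\qquad\lambda\le1/22,\qquad8\le a\le B/2,\qquad b\le1/4,\qquad K_1\ge1.$$

After halting, continue the recursion for $K_t$ with $p_t=0$. All multipliers are at least $\lambda$, so Lemma 3.1 applies. We bound its three ingredients: the halting probability, $\mathbb E\bar K$ and $\mathbb EV$.

**Step 1: the counters.** A superscript $\mathrm f$ denotes a final value. Put

$$\Phi=\sum_{k,j}2^{-j}\sqrt{x^{\mathrm f}_{k,j}X^{\mathrm f}_k}.$$

By (4), $\mathbb EX_k^{\mathrm f}\le TS_k(0)$ and $\mathbb Ex^{\mathrm f}_{k,j}\le Tn_{k,j}$. Cauchy–Schwarz, (7) and (8) give

$$\mathbb E\Phi\le4T\Lambda.\tag{10}$$

Let $\rho_t=\sum_j2^{-j}\sqrt{x_{k_t,j}/X_{k_t}}$, using the counters at the start of round $t$. Since $x_{k,j}\le X_k$, we have $\rho_t\le2$. Define $P=\sum_tK_tp_t$. By (3) and (4),

$$\mathbb EP\le\mathbb E\sum_{t\text{ active}}\Delta_t(2\lambda+\rho_t)\le2\lambda T\gamma^{\max}+\mathbb E\sum_tJ_t\rho_t.\tag{11}$$

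The first inequality also shows $\mathbb EP\le3T$.

**Step 2: pacing.** Since $b\le a$, induction gives $K_t\ge K_1$. Summing the recursion yields

$$a(K_{t+1}-K_1)+b\sum_{i\le t}(K_i-K_1)=\sum_{i\le t}K_ip_i.$$

Therefore

$$\max_{t\le T+1}K_t\le K_1+P/a,\qquad\bar K\le K_1+4P/B.\tag{12}$$

**Step 3: halting is unlikely.** Using $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$, and $(p_t-b)^2\le p_t+b$,

$$\ln\frac{K_{t+1}}{K_t}\ge\ln\Big(1+\frac{p_t-b}a\Big)\ge\frac{7p_t-9b}{8a}.$$

If the mechanism halts, then $\sum_tp_t>B-1$, so

$$\ln\frac{K_{T+1}}{K_1}\ge\frac{7(B-1)-9B/4}{8a}\ge\frac B{2a}=\frac{\sqrt{B/m}}{16}\ge\ln\frac1{\tau^2}.$$

By (12), this forces $P\ge aK_1(\tau^{-2}-1)\ge6T/\tau$. Markov's inequality gives

$$\Pr[\text{halt}]\le\tau/2.\tag{13}$$

**Step 4: the average scale.** Apply Lemma A.1 to the increments $J_t$ of each counter $X_k$. In regular rounds, bound each $x_{k,j}$ by its final value. These rounds contribute at most $3\Phi$ to $\sum_tJ_t\rho_t$.

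By (5) and $K_t\ge1$, we always have $J_t\le K_t/\lambda$. The jumps of all $m$ counters therefore contribute at most

$$\frac{4m}\lambda\max_tK_t=\frac a2\max_tK_t\le\frac{aK_1+P}2.$$

Substituting in (11), using (10), and rearranging gives

$$\mathbb EP\le4\lambda T\gamma^{\max}+24T\Lambda+aK_1.$$

Put $\mathcal E=(\Lambda+\lambda\gamma^{\max})/\sqrt B+\tau$. By (12) and $a\le B/2$,

$$\mathbb E\bar K\le3K_1+\frac TB\big(16\lambda\gamma^{\max}+96\Lambda\big)\le\frac{96\,T\mathcal E}{\sqrt B}.\tag{14}$$

**Step 5: the variance.** Since $w_t^2\le1/K_t$, purchases with $q_t=1$ contribute at most $T/K_1\le\sqrt{BT}$ to $V$.

Consider a purchase with $q_t<1$, in class $k$ and level $j$. By (5) and (6),

$$w_t^2J_t^2\le\frac{y_tJ_t}{K_t}\le\frac{2^{-j}y_t}{s_{k,j}},\qquad y_t\le\frac{\kappa_tJ_t}{K_t}\le\frac{2^{-j}\bar K}\lambda.\tag{15}$$

Apply Lemma A.1 to the increments $y_t$ of each counter $x_{k,j}$.

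- In regular rounds, use $s_{k,j}\ge\sqrt{x_{k,j}/X_k^{\mathrm f}}$. These rounds contribute at most $3\Phi$ to $V$.
- In jumps, use $s_{k,j}\ge\lambda$. These contribute at most $\sum_{k,j}2\cdot4^{-j}\bar K/\lambda^2\le3B\bar K$.

With (10), (14) and $\tau\ge1/\sqrt T$, we obtain

$$\mathbb EV\le\sqrt{BT}+12T\Lambda+3B\,\mathbb E\bar K\le300\,T\sqrt B\,\mathcal E.\tag{16}$$

Alternatively, using $s_{k,j}\ge\lambda$ in every round of (15), and then (7), gives

$$\mathbb EV\le\sqrt{BT}+2T\gamma/\lambda.\tag{17}$$

**Step 6: conclusion.** Lemma 3.1 with (13), (14) and (16) gives

$$\mathbb EZ=O(D\mathcal E).\tag{18}$$

This is the theorem with the first entry of the minimum.

If $\lambda\gamma^{\max}/\sqrt B\le\Lambda/\sqrt B+\tau$, then (18) also implies the bound with the second entry. Otherwise (14) gives $\mathbb E\bar K\le192\,T\lambda\gamma^{\max}/B$. Together with (17), this yields

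$$\frac{\mathbb E\bar K\cdot\mathbb EV}{T^2}\le\frac{192\,\gamma^{\max}}B\Big(\sqrt{m/T}+2\gamma\Big).$$

Lemma 3.1 and (13) finish the proof. ∎

### Proof of Theorem 5.2

Again we may assume $B<T$ and $\tau\le1/2$. A convex function $f$ with $L$-Lipschitz gradient satisfies [9, Theorem 2.1.5]

$$\|\nabla f(h)-\nabla f(h^*)\|_\star^2\le2L\big(f(h)-f(h^*)-\langle\nabla f(h^*),h-h^*\rangle\big).$$

Apply this to $\ell(\cdot,z_t)$ and use the optimality condition $\langle\nabla\mathcal L(h^*),h_t-h^*\rangle\ge0$. This gives

$$\mathbb E\big[\,|\Delta_t-\Delta_{h^*,z_t}|\ \big|\ \text{history}\big]\le\sqrt{2Le_t}.$$

Let $d_k=\frac1T\mathbb E\sum_t\mathbf 1\{k_t=k\}|\Delta_t-\Delta_{h^*,z_t}|$. By Lemma 3.1, $\sum_kd_k\le\sqrt{2L\,\mathbb EZ}$.

Let $S^*$ be the profile evaluated at $h^*$. Since $S_k\le S_k^*+d_k$,

$$\sqrt{S_k(0)S_k(u)}\le\sqrt{S_k^*(0)S_k^*(u)}+\sqrt{d_kS_k^*(0)}+\sqrt{d_kS_k(0)}.$$

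Summing over $k$ and using Cauchy–Schwarz gives $\Lambda\le\Lambda^*+2(2L\,\mathbb EZ)^{1/4}$. By (18),

$$\mathbb EZ\le O(D)\left(\frac{\Lambda^*}{\sqrt B}+\frac{\sqrt m}B+\tau+\frac{(L\,\mathbb EZ)^{1/4}}{\sqrt B}\right).$$

If the last term is the largest, then $\mathbb EZ=O(D^{4/3}L^{1/3}B^{-2/3})$. Otherwise it can be absorbed into the others. This proves the first claim.

For the second claim, all terms other than $\Lambda^*/\sqrt B$ are $o(1/\sqrt B)$. We may assume $\mathbb E\Delta_{h^*,z}>0$, since otherwise $\Lambda^*=0$. Write

$$\Lambda^*=\int_0^1\mathbb E_z\Big[\Delta_{h^*,z}\sqrt{S^*_{k(z)}(u)/S^*_{k(z)}(0)}\Big]\,du.$$

Consider the probability measure proportional to $\Delta_{h^*,z}\,d\mathcal D(z)$. Under it, the ratio inside the square root is the conditional expectation of $\Pr[\sqrt c\ge u\mid z]$ given the class of $z$. For each $u$, martingale convergence shows that the ratio tends almost surely to $\Pr[\sqrt c\ge u\mid z]$. Bounded convergence completes the proof. ∎

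## D Lower Bounds

### Proof of Theorem 6.1

**Choosing the biases.** Fix a class with $N=S_k(0)>0$ and drop the index $k$. Let $c_0$ be a median of $\nu$, so both $[0,c_0]$ and $[c_0,1]$ have mass at least $N/2$. Let $\nu'$ be the restriction of $\nu$ to $[c_0,1]$, and let $n_j$ be the $\nu'$-mass of level $j$.

For a cost $c\ge c_0$ in a level $j$ with $n_j>0$, set

$$\varepsilon(c)=\frac1{16}\min\Big\{1,\ 2^{-j}\sqrt{N/(Bn_j)}\Big\}.$$

Set $\varepsilon(c)=0$ elsewhere. For every price $p\ge0$,

$$\int_{[0,p]}\varepsilon^2\,d\nu\le\frac{p\,\nu([0,p])}{24B}.\tag{19}$$

Indeed, the left side vanishes if $p<c_0$. Otherwise it is at most $\frac N{256B}\sum_{j:\,4^{-j}<4p}4^{-j}\le\frac{pN}{48B}$, and $N\le2\nu([0,p])$.

**The total bias.** We have $\int\varepsilon\,d\nu=M/16$, where

$$M=\sum_j\min\Big\{n_j,\ 2^{-j}\sqrt{Nn_j/B}\Big\}.$$

We claim that this class contributes at most $6M$ to $\Psi_B$. Every upper tail of $\nu$ has at most twice the mass of the same tail of $\nu'$. Call level $j$ *heavy* if $n_j\ge4^{-j}N/B$.

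If no level is heavy, the choice $v=0$ gives $S(0^+)\le2\sum_jn_j=2M$.

Otherwise, let $i$ be the smallest heavy index and take $v=2^{-i}$. Then $\sum_{j<i}n_j\le M$ and $v^2N/B\le M$. Hence $S(v^+)\le2M$, and for $u>0$,

$$S(u)\le2M+2\sum_{j\ge i}n_j\mathbf 1\{u\le2^{-j}\}.$$

Subadditivity of the square root gives

$$\frac1{\sqrt B}\int_0^v\sqrt{NS(u)}\,du\le\sqrt2\Big(v\sqrt{NM/B}+\sum_{j\ge i}2^{-j}\sqrt{Nn_j/B}\Big).$$

The first term in parentheses is at most $M$. Heavy levels contribute at most $M$ to the sum, and the others at most $\sum_{j>i}4^{-j}N/B\le M/3$. The right side is thus at most $4M$, which proves the claim.

Summing over classes,

$$\delta:=\sum_k\int\varepsilon_k\,d\nu_k\ge\Psi_B(S)/96.$$

**The instances.** Data points are pairs $(k,\zeta)$. For $\sigma=\pm1$, draw the class and cost according to the measures $\nu_k$, and then draw $\zeta\in\{-1,1\}$ with mean $\sigma\varepsilon_k(c)$. With the remaining probability, send a free agent with $\zeta=0$. Both instances have profile $S$, and the excess risk of $h$ is $\delta(1-\sigma h)$.

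**Indistinguishability.** Let $\bar\pi_{t,k}=\max\{\pi_t(k,1),\pi_t(k,-1)\}$. Each sign has conditional probability at least $1/4$. So, given $\pi_t$, the expected payment in round $t$ is at least

$$\frac14\sum_k\bar\pi_{t,k}\,\nu_k([0,\bar\pi_{t,k}]).$$

Enlarge the transcript to contain the mechanism's randomness, every triple $(k_t,c_t,|\zeta_t|)$, and also $\zeta_t$ whenever $c_t\le\bar\pi_{t,k_t}$. This determines everything the mechanism observes.

Only the revealed signs have conditional laws that depend on $\sigma$. Each contributes Kullback–Leibler divergence $\varepsilon\ln\frac{1+\varepsilon}{1-\varepsilon}\le3\varepsilon^2$. By the chain rule, (19) and the budget constraint, the divergence between the two transcript laws is at most

$$\frac1{8B}\,\mathbb E_{+}\sum_{t,k}\bar\pi_{t,k}\,\nu_k([0,\bar\pi_{t,k}])\le\frac12.$$

By Pinsker's inequality, their total variation distance is at most $1/2$. Thus $\mathbb E_+\bar h-\mathbb E_-\bar h\le1$, and the two expected excess risks average at least $\delta/2$.

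For regret, apply this to $\bar h=\frac1T\sum_th_t$. The expected regret is at least $T$ times the expected excess risk of this average. ∎

### Proof of Corollary 6.2

Part (a) is Theorem 6.1. For the other parts, put all the mass in one class.

**(b)** Put mass $\gamma/v$ at cost $v^2$ and mass $\gamma^{\max}-\gamma/v$ at cost zero, where $v\in[\gamma/\gamma^{\max},1]$. This profile has the required parameters, and

$$\Psi_B=\min\Big\{\gamma/v,\ \sqrt{v\gamma\gamma^{\max}/B}\Big\}.$$

Choose the admissible $v$ closest to $(\gamma B/\gamma^{\max})^{1/3}$. According as that number lies above, inside or below the admissible interval, $\Psi_B$ equals the first, second or third entry of the minimum defining $r$.

**(c)** Let $n=1+\lfloor\log_4(1/\mu)\rfloor$. Put mass $4^j\mu/n\le1/n$ at cost $4^{-j}$ for $0\le j<n$, and the rest of a unit mass at zero. The mean cost is $\mu$. Let $i=\lfloor3n/4\rfloor$.

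If $v\ge2^{-i}$, then

$$\int_0^v\sqrt{S(u)}\,du\ge\sum_{j=i}^{n-1}2^{-j-1}\sqrt{4^j\mu/n}\ge\frac{\sqrt{\mu n}}8.$$

If $v<2^{-i}$, then $S(v^+)\ge4^i\mu/n\ge\mu^{1/4}/(4n)=\Omega(\sqrt{\mu n})$. For $B\ge1$, it follows that $\Psi_B=\Omega(\sqrt{\mu n/B})$. ∎

*Remark.* The regret bound $\Omega(T\sqrt{\gamma\gamma^{\max}/B})$ also holds for fixed sequences whose parameters are known within a factor $2$, as in [1]. Suppose $B\ge\gamma^{\max}/\gamma$ and $T\sqrt{\gamma\gamma^{\max}/B}\ge\sqrt T$. Then $v=1$ above and $\gamma T\ge\sqrt T$. By Chernoff bounds, both realized parameters are within a factor $2$ of their means except with probability $O(e^{-\Omega(\sqrt T)})$. Prices may be capped at $1$, so this exceptional event adds only $o(1)$ to spending and regret.

### Proof of Theorem 6.3

Let $n=\lceil192C^2\rceil$ and $B\ge B_0:=n$. In the *base instance*, half the probability is on agents with $\zeta=0$ and cost $1$. The other half is on free agents holding fair signs.

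Let $\bar\pi_t=\max\{\pi_t(1),\pi_t(-1),\mathbf 1\{\pi_t(0)\ge1\}\}$. Given $\pi_t$, the expected payment is at least $\bar\pi_t/4$. Let $M_j$ be the expected number of rounds of the base run with $\bar\pi_t\ge4^{-j}$. Then

$$\sum_j4^{-j}M_j\le\frac43\,\mathbb E\sum_t\bar\pi_t\le6B.$$

So some $0\le j<n$ has $M_j\le6B\,4^j/n$. Put $\alpha=n4^{-j}/(12B)\le1/12$.

Mark each agent with $\zeta=0$ independently with probability $2\alpha$. In instance $\sigma=\pm1$, replace every marked agent by one with $\zeta=\sigma$ and cost $4^{-j}$. Run the mechanism on all three instances with the same randomness.

When $\bar\pi_t<4^{-j}$, a marked agent rejects in all three instances. The runs therefore agree unless a marked agent arrives in a round of the base run with $\bar\pi_t\ge4^{-j}$. This has probability at most $\alpha M_j\le1/2$.

When the runs agree, the two excess risks $\alpha(1-\sigma\bar h)$ sum to $2\alpha$. Hence one of the two instances has expected excess risk at least $\alpha/2$. On both,

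$$\frac{C\Lambda}{\sqrt B}\le\frac{C\,2^{-j}\sqrt\alpha}{\sqrt B}=C\alpha\sqrt{\frac{12}n}\le\frac\alpha4.$$

The remaining $\alpha/4$ is at least $\delta/B$ for $\delta=n4^{-n}/12$. ∎

### Proof of Theorem 6.4

All costs are $1$. Divide the initial rounds into blocks of lengths $T_i=2^{i-1}\lceil\sqrt{BT}\rceil$ for $i=1,\dots,n$. In the base instance, these blocks contain independent fair signs, and later rounds have $\zeta=0$.

Some block $i$ receives expected spending at most $B/n$. The expected number of its rounds in which either sign is priced at $1$ or more is then at most $2B/n$.

Let $\varepsilon=\frac14\sqrt{n/B}$. Instance $\sigma=\pm1$ has fair signs before block $i$, independent signs of mean $\sigma\varepsilon$ in block $i$, and zeros afterwards. Every resulting sequence has the same $\gamma$, and $\sqrt{BT}\le T_i\le\gamma T\le2T_i$.

Consider the transcripts through the end of block $i$. A round in which both signs are priced below $1$ reveals nothing. Any other round of block $i$ contributes divergence at most $-\frac12\ln(1-\varepsilon^2)\le\varepsilon^2$. By the chain rule, the divergence of the base law with respect to either alternative is at most $2B\varepsilon^2/n=1/8$.

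By Pinsker's inequality and the triangle inequality, the two alternatives are within total variation $1/2$ of each other.

Compare the mechanism with the hypothesis $h=\sigma$. Rounds outside block $i$ contribute zero expected regret. Averaged over $\sigma$, each round inside it contributes at least $\varepsilon/2$. Some fixed sequence therefore has expected regret at least

$$\frac{\varepsilon T_i}2\ge\frac{\sqrt n}{16}\cdot\frac{T\gamma}{\sqrt B}.$$

The only property of payments used is that each purchase costs at least $1$, so the proof covers the at-cost variant. ∎
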